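\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Back-and-forth types and the forcing theorem]{Class forcing, back-and-forth types and failures of the forcing theorem}
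\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holy, Krapf, L\"ucke, Njegomir and Schlicht proved that over every countable transitive model of $\ZF^-$, some definable notion of class forcing has an undefinable forcing relation for atomic formulae. We give a short proof: the back-and-forth types of the ground model have names, given by a two-line recursion, and a definition of the forcing relation would therefore produce the paradox of the least undefinable ordinal.

The same names yield the failure of amenability over Paris models and the failure of the truth lemma. We obtain the latter over every countable transitive model of $\ZF^-$, and also for Friedman's forcing, which answers two questions of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countable transitive model of $\ZF^-$, that is, of set theory with Collection but with neither Power Set nor Choice. By \emph{definable} we mean definable over $\langle M,\in\rangle$ with parameters. A filter $G$ on a definable partial order $\PP$ is \emph{generic} if it meets all definable dense subsets of $\PP$. There are only countably many of these, so every condition belongs to a generic filter. For $\PP$-names $\sigma,\tau\in M$, we write $p\Vdash\sigma=\tau$ if $\sigma^G=\tau^G$ for all generic $G$ containing $p$. If $\PP\in M$, then this relation has the following three properties.

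\begin{enumerate}
\item \emph{The definability lemma}: the set $\{\langle p,\sigma,\tau\rangle\mid p\Vdash\sigma=\tau\}$ is definable.
\item \emph{Amenability}: the intersection of this set with any element of $M$ is in $M$.
\item \emph{The truth lemma}: if $G$ is generic and $\sigma^G=\tau^G$, then $p\Vdash\sigma=\tau$ for some $p\in G$.
\end{enumerate}

Together, (1) and (3) form the \emph{forcing theorem} for ``$v_0=v_1$''. Holy, Krapf, L\"ucke, Njegomir and Schlicht \cite{HKLNS} discovered that each of the three properties can fail when $\PP$ is a proper class of $M$. The purpose of this paper is to prove these failures directly from the definitions above. The positive results of \cite{HKLNS} and its results on Boolean completions are neither used nor reproved.

\subsection{Results}

One partial order $\PP$, introduced in Definition \ref{def:P}, witnesses all three failures. Its definition has no parameters and is the same for all $M$. The main result is \cite[Theorem 1.3]{HKLNS}, which we prove in the sharper form of \cite[Corollary 7.6]{HKLNS}, where the names are fixed.

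\begin{theorem}\label{thm:def}
For every countable transitive model $M$ of $\ZF^-$, there are $\PP$-names $\mu,\nu\in M$ such that $\{p\in\PP\mid p\Vdash\mu=\nu\}$ is not definable over $M$. In particular, the forcing theorem for atomic formulae fails for $\PP$ over $M$.
\end{theorem}

Recall that $M$ is a \emph{Paris model} if each of its ordinals is definable without parameters. The next statement gives \cite[Theorem 1.4]{HKLNS}.

\begin{theorem}\label{thm:amen}
If $M$ is a countable transitive Paris model of $\ZF^-$, then the forcing relation of $\PP$ for ``$v_0=v_1$'' is not amenable to $M$.
\end{theorem}

In \cite[Theorem 1.5]{HKLNS}, the truth lemma is shown to fail for a two-step iteration under additional assumptions on $M$, for instance that $M$ satisfies $\mathsf V=\mathsf L$ and expands to a model of Kelley--Morse class theory. Both the iteration and these assumptions can be dispensed with.

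\begin{theorem}\label{thm:truth}
For every countable transitive model $M$ of $\ZF^-$, the truth lemma for ``$v_0=v_1$'' fails for $\PP$ over $M$.
\end{theorem}

This answers \cite[Question 10.5]{HKLNS} positively in the setting of that paper, that of countable transitive models. The proof also gives a negative answer to \cite[Question 10.6]{HKLNS}; see Corollary \ref{cor:friedman}. Note that all three theorems carry over to ``$v_0\in v_1$'', since $\sigma^G=\tau^G$ is equivalent to $\sigma^G\in\{\langle\tau,\one\rangle\}^G$, where $\one$ is the largest condition.

\subsection{Earlier work}

The idea of adding a copy of $\langle M,\in\rangle$ with domain $\omega$ is due to Sy Friedman (see \cite[Remark 1.8]{Sta}), and the counterexamples in \cite{HKLNS} are built on his forcing. Our $\PP$ is a minor variant of the version of that forcing used by Gitman, Hamkins, Holy, Schlicht and Williams \cite{GHHSW}, namely a collapse with countably many suprema adjoined. Adjoining suprema to destroy the forcing theorem is also a method of \cite{HKS}.

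What is different here is the argument. The proof in \cite{HKLNS} sets up an infinitary forcing language, converts each of its formulae into an equation between names, and derives a uniform forcing theorem for this language from the atomic definability lemma. It then translates first-order formulae into that language, verifies the translation by an induction involving automorphisms, and applies Tarski's theorem on the undefinability of truth. The proof in \cite{GHHSW}, which is aimed at a stronger conclusion, also passes through the infinitary forcing language. We replace these steps by the evaluation of one family of names (Lemma \ref{lem:names}) and by K\"onig's paradox \cite{Kon}. No formula occurs in the construction of the names, and no general property of forcing relations is needed.

The types that we name are the classical ones of Fra\"iss\'e \cite{Fra} and Hintikka \cite{Hin}. That such invariants of a generically presented structure do not depend on the generic filter is familiar from work on Scott sentences; see \cite{KS} and \cite{KMS}. The last step in the proof of Theorem \ref{thm:amen} is taken from \cite[Lemma 7.7]{HKLNS}.

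\section{A notion of class forcing}\label{sec:forcing}

In this section, we define $\PP$ and construct names for types. From now on, $M$ is a fixed countable transitive model of $\ZF^-$.

\begin{notation}
Let $S=M^{<\omega}\subseteq M$. We write finite sequences with round brackets and ordered pairs with angle brackets. The length of $s\in S$ is $|s|$, and $s\cat x$ is the result of appending $x$ to $s$. We let $\HF\in M$ be the set of hereditarily finite sets. For distinct $i,j<\omega$, we put $e_{i,j}=2^i3^j$; these numbers serve only as distinct labels outside $S$.
\end{notation}

\begin{definition}\label{def:P}
Let $\PP=S\cup\{e_{i,j}\mid i,j<\omega,\ i\neq j\}$. The empty sequence is the largest condition $\one$, the sequences are ordered by reverse inclusion, and for $s\in S$ we let
\[
s\leq e_{i,j}\iff i,j<|s|\text{ and }s(i)\in s(j).
\]
There are no other relations between distinct conditions.
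\end{definition}

Clearly, $\PP$ is a definable partial order in which $S$ is dense.

\begin{lemma}\label{lem:generic}
If $G$ is generic, then $g_G=\bigcup(G\cap S)$ is a surjection from $\omega$ onto $M$, and $e_{i,j}\in G$ if and only if $g_G(i)\in g_G(j)$.
\end{lemma}

\begin{proof}
Any two conditions in $G$ have a common extension in $S$, so $g_G$ is a function. For $n<\omega$ and $x\in M$, the sequences of length greater than $n$ with $x$ in their range form a definable dense set. Hence $g_G$ maps $\omega$ onto $M$. Given $i\neq j$, pick $s\in G\cap S$ with $i,j<|s|$. If $s(i)\in s(j)$, then $s\leq e_{i,j}$, so $e_{i,j}\in G$. If $e_{i,j}\in G$, then some sequence extends both $s$ and $e_{i,j}$, so $s(i)\in s(j)$.
\end{proof}

\begin{definition}
Working outside $M$, we define the \emph{$n$-type} of $s\in S$ by
\begin{align*}
\tp_0(s)&=\{\langle i,j\rangle\mid i,j<|s|,\ s(i)\in s(j)\},\\
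\tp_{n+1}(s)&=\{\tp_n(s\cat x)\mid x\in M\}.
\end{align*}
\end{definition}

Since $M$ satisfies Extensionality, we may treat equality as an abbreviation, so that all atomic formulae have the form $v_i\in v_j$. The \emph{quantifier rank} of a formula is the maximal depth to which its quantifiers are nested. We include the proof of the following standard facts.

\begin{lemma}\label{lem:types}
Let $k,n<\omega$.
\begin{enumerate}
\item $\{\tp_n(s)\mid s\in M^k\}$ is a finite subset of $\HF$.
\item If $s\in M^k$ and $\varphi(v_0,\dots,v_{k-1})$ has quantifier rank at most $n$, then the truth value of $\varphi(s)$ in $M$ is determined by, and in fact computable from, $k$, $n$, $\varphi$ and $\tp_n(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=0$ is clear. For (1), the $(n+1)$-type of a $k$-tuple is a subset of the finite set of $n$-types of $(k+1)$-tuples. For (2), by renaming bound variables and inserting vacuous quantifiers, we can write a formula of quantifier rank at most $n+1$ as a Boolean combination of formulae $\exists v_k\,\psi$, where $\psi$ has quantifier rank at most $n$. Such a formula holds of $s$ if and only if $\psi$ receives the value ``true'' from some element of the finite set $\tp_{n+1}(s)$.
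\end{proof}

The definition of types quantifies over $M$ at every step. A generic filter enumerates $M$, so that in the corresponding names we only have to quantify over $\omega$. With the usual notation $\check x=\{\langle\check y,\one\rangle\mid y\in x\}$, we define for $a\in\omega^{<\omega}$
\begin{align*}
\tau_0(a)&=\{\langle\langle i,j\rangle\check{\ },e_{a(i),a(j)}\rangle\mid i,j<|a|,\ a(i)\neq a(j)\},\\
\tau_{n+1}(a)&=\{\langle\tau_n(a\cat m),\one\rangle\mid m<\omega\}.
\end{align*}
This is an ordinary recursion on sets, so the function $\langle n,a\rangle\mapsto\tau_n(a)$ is an element of $M$.

\begin{lemma}\label{lem:names}
If $G$ is generic, then $\tau_n(a)^G=\tp_n(g_G\circ a)$ for all $n<\omega$ and $a\in\omega^{<\omega}$.
\end{lemma}

\begin{proof}
Let $g=g_G$. The case $n=0$ follows from Lemma \ref{lem:generic}, as no set is an element of itself. By induction and since $g$ is onto $M$,
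\[
\tau_{n+1}(a)^G=\{\tp_n((g\circ a)\cat g(m))\mid m<\omega\}=\tp_{n+1}(g\circ a).\qedhere
\]
\end{proof}

\section{Failures of definability and amenability}\label{sec:def}

In this section, we prove Theorems \ref{thm:def} and \ref{thm:amen}. Using sequences of length two as conditions, we define $\PP$-names in $M$ by
\[
\mu=\{\langle\tau_n(2,3),(n,h)\rangle\mid n<\omega,\ h\in\HF\},\qquad
\nu=\{\langle\check h,(n,h)\rangle\mid n<\omega,\ h\in\HF\}.
\]
Let $n<\omega$, $h\in\HF$ and $z,x\in M$. If a generic filter $G$ contains $(n,h,z,x)$, then $(n,h)$ is the only sequence of length two in $G$. Thus $\nu^G=\{h\}$, and $\mu^G=\{\tp_n(z,x)\}$ by Lemma \ref{lem:names}. Since such a filter exists, we obtain
\begin{equation}\label{eq:main}
(n,h,z,x)\Vdash\mu=\nu\iff\tp_n(z,x)=h.\tag{$\ast$}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Suppose that $\{p\in\PP\mid p\Vdash\mu=\nu\}$ is definable from a parameter $z\in M$. For $n<\omega$, let
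\[
I_n=\{\alpha\in\On^M\mid\tp_n(z,\beta)\neq\tp_n(z,\alpha)\text{ for all }\beta\in\On^M\setminus\{\alpha\}\}.
\]
Each $I_n$ is finite by Lemma \ref{lem:types}(1), and the map $n\mapsto I_n$ is definable from $z$ by \eqref{eq:main}. By Replacement, $\bigcup_{n<\omega}I_n\in M$, so there is a least ordinal $\gamma\in M$ outside this union. We have just defined $\gamma$ from $z$, say by a formula of quantifier rank $n$. By Lemma \ref{lem:types}(2), any $\beta$ with $\tp_n(z,\beta)=\tp_n(z,\gamma)$ satisfies the same definition, and so equals $\gamma$. Hence $\gamma\in I_n$, a contradiction.
\end{proof}

\begin{remark}\label{rem:GB}
We also recover the analogue of \cite[Theorem 7.3]{HKLNS}. Let $\langle M,\Cl\rangle$ be a countable transitive model of $\GB^-$, that is, of G\"odel--Bernays set theory without Power Set, and define $\Vdash$ using the filters that meet all dense sets in $\Cl$. The proof of \eqref{eq:main} is unchanged. So if $\{p\in\PP\mid p\Vdash\mu=\nu\}\in\Cl$, then $\Cl$ contains the map $\langle n,x\rangle\mapsto\tp_n(x,x)$. By Lemma \ref{lem:types}(2), it then contains the truth predicate $\{\langle\varphi,x\rangle\mid M\models\varphi(x)\}$.
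\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
Suppose that the intersection of the forcing relation with the set
\[
\{\langle(n,h,\emptyset,\emptyset),\mu,\nu\rangle\mid n<\omega,\ h\in\HF\}\in M
\]
is in $M$. By \eqref{eq:main}, the function $n\mapsto\tp_n(\emptyset,\emptyset)$ is in $M$. By Lemma \ref{lem:types}(2), the theory of $M$ is computable from this function, so it is in $M$ too. Therefore $M$ contains the set $C$ of formulae that define an ordinal of $M$ without parameters, and also the relation on $C$ given by ``$\varphi$ defines a smaller ordinal than $\psi$''. This relation is well-founded, so its rank function is in $M$. Since $M$ is a Paris model, the rank of $\varphi\in C$ is, by induction, the ordinal that $\varphi$ defines, and the range of the rank function is $\On^M$. Thus $\On^M\in M$, a contradiction.
\end{proof}

\section{A failure of the truth lemma over every model}\label{sec:truth}

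In this section, we describe a pattern that can be produced below every condition, but that some generic filter avoids. Avoiding it will be expressed by an equation between names.

\begin{definition}
A finite or infinite sequence $s$ of elements of $M$ has a \emph{collision at $n$} if $n+1$ is in its domain,
\[
s(n+1)\in s(n)\quad\text{and}\quad\tp_{2n}\big((s\res n)\cat s(n)\big)=\tp_{2n}\big((s\res n)\cat s(n+1)\big).
\]
\end{definition}

\begin{lemma}\label{lem:dense}
Every $s\in S$ has an extension in $S$ with a collision.
\end{lemma}

\begin{proof}
Let $n=|s|$. By Lemma \ref{lem:types}(1), there are natural numbers $k<l$ outside the range of $s$ with $\tp_{2n}(s\cat k)=\tp_{2n}(s\cat l)$. Then $s\cat l\cat k$ has a collision at $n$.
\end{proof}

On the other hand, we can enter any definable dense set without a collision by making $\in$-minimal choices.

\begin{lemma}\label{lem:avoid}
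If $D\subseteq S$ is definable and dense, and $s\in S$ has no collision, then $s$ has an extension $t\in D$ with no collision.
\end{lemma}

\begin{proof}
Let $D$ be definable from $z$. Replacing $z$ by $\langle z,s\rangle$, we may assume that $z$ has greater rank than every entry of $s$. For $u\in S\setminus D$, let
\[
A(u)=\{r(|u|)\mid r\text{ is an extension of $u$ in $D$ of minimal length}\}.
\]
The relation $y\in A(u)$ is defined over $M$ by a formula $\varphi(u,y,z)$. Let $\psi_n(v_0,\dots,v_{n-1},y,z)$ be
\[
\exists u\,\Big[\varphi(u,y,z)\wedge\forall w\,\Big(w\in u\leftrightarrow\bigvee_{i<n}\exists x\,\big(\theta_i(x)\wedge w=\langle x,v_i\rangle\big)\Big)\Big],
\]
where $\theta_i(x)$ is the formula $\forall x'\,(x'\in x\leftrightarrow\bigvee_{j<i}\theta_j(x'))$, which defines the number $i$ and has quantifier rank $i+1$. Then $\psi_n$ expresses that $y\in A((v_0,\dots,v_{n-1}))$, and its quantifier rank is at most $n+c$ for a constant $c$. Fix $m\geq\max\{c,|s|+2\}$, so that $\psi_n$ has quantifier rank at most $2n$ whenever $n\geq m$.

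First extend $s$ to length $m$ by appending $z,\{z\},\{\{z\}\},\dots$ in this order. From then on, as long as the current sequence $u$ is not in $D$, append an $\in$-minimal element of $A(u)$. Such a step does not change the minimal length of an extension in $D$. The process therefore stops at some $t\in D$.

Suppose that $t$ has a collision at $n$, so that in particular $t(n+1)\in t(n)$. Since $s$ has no collision, and each of the entries $z,\{z\},\dots$ has greater rank than its predecessor, we have $n\geq m-1$. By Lemma \ref{lem:types}(2), we reach a contradiction once we find a formula of quantifier rank at most $2n$ that holds of $(t\res n)\cat t(n)$ and fails of $(t\res n)\cat t(n+1)$.

If $n=m-1$, then $t(n)=\{t(n-1)\}$, so $t(n+1)=t(n-1)$, and we take the formula $v_{n-1}\in v_n$. If $n\geq m$, then $t(n)$ is $\in$-minimal in $A(t\res n)$, so $t(n+1)\notin A(t\res n)$. As $z=t(|s|)$ and $|s|<n$, we can take $\psi_n(v_0,\dots,v_{n-1},v_n,v_{|s|})$.
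\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truth}]
Let $K\in M$ be the set of subsets of $\HF$ with exactly two elements. In $M$, define the names
\begin{align*}
\pi_n&=\{\langle\tau_{2n}(0,\dots,n-1,n),\one\rangle,\ \langle\tau_{2n}(0,\dots,n-1,n+1),\one\rangle\},\\
\sigma&=\check K\cup\{\langle\pi_n,e_{n+1,n}\rangle\mid n<\omega\}.
\end{align*}
If $G$ is generic, then $\sigma^G=K\cup\{\pi_n^G\mid g_G(n+1)\in g_G(n)\}$ by Lemma \ref{lem:generic}. By Lemma \ref{lem:names}, the elements of $\pi_n^G$ are the two types compared in the definition of a collision of $g_G$ at $n$, so $\pi_n^G\in K$ if and only if these types differ. It follows that
\[
\sigma^G=K\iff g_G\text{ has no collision}.
\]
By Lemma \ref{lem:dense}, every condition belongs to a generic filter $G$ for which $g_G$ has a collision. Hence no condition forces $\sigma=\check K$.

Now let $D_0,D_1,\dots$ list the definable dense subsets of $\PP$. Starting with $s_0=\emptyset$, apply Lemma \ref{lem:avoid} to the sets $\{t\in S\mid\exists p\in D_k\ t\leq p\}$ to obtain sequences $s_0\subseteq s_1\subseteq\cdots$ without collisions such that $s_{k+1}$ lies below an element of $D_k$. They generate a generic filter $G$, and $g_G=\bigcup_{k<\omega}s_k$ has no collision. Thus $\sigma^G=\check K^G$, although no condition forces this.
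\end{proof}

The argument also applies to Friedman's forcing $\FF$, as given in \cite[Definition 2.4]{HKLNS}. Its conditions are the triples $\langle d,e,f\rangle$ in which $e$ is an acyclic relation on a finite set $d\subseteq\omega$, and $f$ is either empty or an embedding of $\langle d,e\rangle$ into $\langle M,\in\rangle$. We have $\langle d',e',f'\rangle\leq\langle d,e,f\rangle$ if $d'\supseteq d$, $e'\cap(d\times d)=e$ and $f'\supseteq f$.

\begin{corollary}\label{cor:friedman}
For every countable transitive model $M$ of $\ZF^-$, the truth lemma for ``$v_0=v_1$'' fails for $\FF$ over $M$.
\end{corollary}

\begin{proof}
Let $S'$ be the set of injective sequences in $S$. Identify $s\in S'$ with $\langle|s|,\tp_0(s),s\rangle$ and $e_{i,j}$ with $\langle\{i,j\},\{\langle i,j\rangle\},\emptyset\rangle$. These conditions are ordered in $\FF$ as in Definition \ref{def:P}. Moreover, $S'$ is dense in $\FF$. Indeed, much as in \cite[Lemma 2.5]{HKLNS}, an empty third coordinate can be replaced by the embedding given recursively by $f(j)=\{f(i)\mid\langle i,j\rangle\in e\}\cup\{\omega+j\}$, and any finite injection from a subset of $\omega$ to $M$ extends to an element of $S'$.

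The proofs of Lemmas \ref{lem:generic} and \ref{lem:names} now apply with $\FF$ and $S'$ in place of $\PP$ and $S$. So do those of Lemmas \ref{lem:dense} and \ref{lem:avoid}, because they preserve injectivity: the entries $l,k$ and $z,\{z\},\dots$ are new, and every later sequence in the construction has an extension in $D\subseteq S'$. We conclude as in the proof of Theorem \ref{thm:truth}.
\end{proof}

\section{An open question}

By Remark \ref{rem:GB}, the definability lemma fails for $\PP$ over every countable transitive model of $\GB^-$ that has no truth predicate for its sets. Lemma \ref{lem:avoid}, however, uses a first-order definition of $D$, and we do not know whether Theorem \ref{thm:truth} holds in the same generality.

\begin{question}
Let $\langle M,\Cl\rangle$ be a countable transitive model of $\GB^-$ such that $\Cl$ contains no truth predicate for $\langle M,\in\rangle$. Must the truth lemma fail for $\PP$ over $\langle M,\Cl\rangle$?
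\end{question}

\begin{thebibliography}{GHH$^+$20}

\bibitem[Fra54]{Fra}
R.~Fra\"iss\'e.
\newblock Sur quelques classifications des syst\`emes de relations.
\newblock \emph{Publ. Sci. Univ. Alger. S\'er. A}, 1:35--182, 1954.

\bibitem[GHH$^+$20]{GHHSW}
V.~Gitman, J.~D. Hamkins, P.~Holy, P.~Schlicht, and K.~J. Williams.
\newblock The exact strength of the class forcing theorem.
\newblock \emph{J. Symb. Log.}, 85(3):869--905, 2020. arXiv:1707.03700.

\bibitem[Hin53]{Hin}
J.~Hintikka.
\newblock Distributive normal forms in the calculus of predicates.
\newblock \emph{Acta Philos. Fenn.}, 6, 1953.

\bibitem[HKL$^+$16]{HKLNS}
P.~Holy, R.~Krapf, P.~L\"ucke, A.~Njegomir, and P.~Schlicht.
\newblock Class forcing, the forcing theorem and Boolean completions.
\newblock \emph{J. Symb. Log.}, 81(4):1500--1530, 2016. Numbering as in arXiv:1710.10820.

\bibitem[HKS18]{HKS}
P.~Holy, R.~Krapf, and P.~Schlicht.
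\newblock Characterizations of pretameness and the Ord-cc.
\newblock \emph{Ann. Pure Appl. Logic}, 169(8):775--802, 2018. arXiv:1710.10825.

\bibitem[KMS16]{KMS}
J.~Knight, A.~Montalb\'an, and N.~Schweber.
\newblock Computable structures in generic extensions.
\newblock \emph{J. Symb. Log.}, 81(3):814--832, 2016. arXiv:1405.7456.

\bibitem[K\"on05]{Kon}
J.~K\"onig.
\newblock \"Uber die Grundlagen der Mengenlehre und das Kontinuumproblem.
\newblock \emph{Math. Ann.}, 61:156--160, 1905.

\bibitem[KS16]{KS}
I.~Kaplan and S.~Shelah.
\newblock Forcing a countable structure to belong to the ground model.
\newblock \emph{MLQ Math. Log. Q.}, 62(6):530--546, 2016. arXiv:1410.1224.

\bibitem[Sta03]{Sta}
M.~C. Stanley.
\newblock Outer models and genericity.
\newblock \emph{J. Symb. Log.}, 68(2):389--418, 2003.

\end{thebibliography}

\end{document}
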